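\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Monotonicity of residual crank moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $t$-th residual crank of a partition is the crank formed from its parts
divisible by $t$. We show that $t$ times its first positive moment over the
partitions of $n$ decreases as $t$ runs from $1$ to $n$, apart from exceptions
that we determine completely. This settles a positivity conjecture of Andrews,
Chan, Kim and Osburn and a stronger conjecture of Xiong. Each is true except at
one coefficient. Using $t$-cores we also interpret the difference between crank
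moments and rescaled residual crank moments of every order as a weighted count
of partitions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Andrews, Chan and Kim \cite{ACK} introduced the positive moments
$$
M_k^{+}(n)=\sum_{m\ge1}m^kM(m,n)
$$
of the Andrews--Garvan crank \cite{AG}. Here
$$
C(z,q):=\sum_{n\ge0}\sum_m M(m,n)z^mq^n
=\frac{(q;q)_\infty}{(zq;q)_\infty(z^{-1}q;q)_\infty},
$$
where $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$, and for $n\ne1$ the coefficient
$M(m,n)$ counts the partitions of $n$ with crank $m$. They showed that the
generating function of $M_1^{+}(n)$ is $h(q)/(q;q)_\infty$, where
\begin{equation}\label{eq:h}
h(q)=\sum_{l\ge1}h_lq^l:=\sum_{r\ge1}\frac{(-1)^{r-1}q^{r(r+1)/2}}{1-q^r}.
\end{equation}
They also showed that $M_1^{+}(n)$ is the sum of the sides of the Durfee squares
of the partitions of $n$.

In their work on overpartitions, Andrews, Chan, Kim and Osburn
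\cite[Corollary 2.4]{ACKO} proved that for $t=2$ the coefficient of $q^n$ in
\begin{equation}\label{eq:acko}
\frac{h(q)-t\,h(q^t)}{(q;q)_\infty}
\end{equation}
is positive when $n\ge6$. They conjectured \cite[(4.4)]{ACKO} that for every
$t\ge3$ it is positive for all $n\ge1$, and asked for a $q$-theoretic or
combinatorial proof. Kim, Kim and Seo \cite{KKS} used the circle method to prove
this for fixed $t$ and large $n$. Xiong \cite{Xi} proved it when $t$ is a power
of $2$. He also made the stronger conjecture \cite[Conjecture 3.1]{Xi} that for
primes $a<b$ the coefficient of $q^n$ in
\begin{equation}\label{eq:xiong}
\frac{a\,h(q^a)-b\,h(q^b)}{(q;q)_\infty}
\end{equation}
is positive for all $n\ge a$. (The two terms are printed in the opposite order
in \cite{Xi}. The coefficient of $q^a$ shows which order is meant.)

In this paper we determine the sign of every coefficient of \eqref{eq:xiong} for
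all integers $1\le a<b$. Define
\begin{equation}\label{eq:D}
\sum_{n\ge1}D_t(n)q^n=\frac{t\,h(q^t)}{(q;q)_\infty},
\qquad\mbox{so that}\qquad
D_t(n)=t\sum_{l\ge1}h_l\,p(n-tl),
\end{equation}
where $p(n)$ is the partition function and $p(n)=0$ for $n<0$.

\begin{theorem}\label{thm:main}
Let $1\le a<b$ and $n\ge a$. Then
$$
D_a(n)>D_b(n),
$$
with exactly the following exceptions.
\begin{enumerate}
\item If $(a,b,n)=(1,2,2)$, $(1,2,4)$ or $(1,3,3)$, then $D_a(n)=D_b(n)$.
\item If $a\ge2$ and $n=b=a+1$, then $D_a(n)=D_b(n)-1$.
\end{enumerate}
\end{theorem}

Thus the conjecture of Andrews, Chan, Kim and Osburn is true except that the
coefficient of $q^3$ vanishes when $t=3$. Xiong's conjecture is true except that
the coefficient of $q^3$ is $-1$ when $(a,b)=(2,3)$.

The numbers $D_t(n)$ are themselves moments. The \emph{$t$-th residual crank} of
a partition is found by keeping the parts divisible by $t$, dividing them by $t$,
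and taking the crank. Such statistics were introduced for overpartitions by
Bringmann, Lovejoy and Osburn \cite{BLO}, and their moments for varying $t$ were
compared by Al-Saedi, Morrill and Swisher \cite{AMS}. With the usual adjustment
for the partition of $1$, the generating function is
$$
C_t(z,q)=\sum_{n\ge0}\sum_mM^{[t]}(m,n)z^mq^n
:=\frac{(q^t;q^t)_\infty}{(q;q)_\infty}\,C(z,q^t).
$$
We put $M_k^{[t]}(n)=\sum_{m\ge1}m^kM^{[t]}(m,n)$, so that
$D_t(n)=tM_1^{[t]}(n)$. The case $a=1$ of Theorem \ref{thm:main} extends to
moments of all orders.

\begin{theorem}\label{thm:moments}
Let $t\ge2$ and $k,n\ge1$. Then
$$
M_k^{+}(n)>t^kM_k^{[t]}(n),
$$
unless $(t,n)=(2,2)$, $(2,4)$ or $(3,3)$, when the two sides are equal.
\end{theorem}

In Section \ref{sec:cores} we express the difference between the crank and the
rescaled residual crank in terms of the cells of $t$-cores. In Section
\ref{sec:ineq} we deduce Theorem \ref{thm:moments}, and obtain a combinatorial
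interpretation of the coefficients of \eqref{eq:acko}. The case $a\ge2$ of
Theorem \ref{thm:main} needs a different argument, in which $t$ is treated as a
real variable. Section \ref{sec:L} gives a lower bound for a cubic average of the
$h_l$. In Section \ref{sec:model} we approximate $p(n)$ by a positive mixture of
truncated cubes. These results are combined in Section \ref{sec:mono}. We end
with some remarks and a table of the values needed in the proof.

Throughout, $x_+=\max(x,0)$.

\section{The crank and the contents of $t$-cores}\label{sec:cores}

The cell in row $i$ and column $j$ of a partition $\lambda$ has \emph{content}
$c(\square)=j-i$. We write $\ell(\lambda)$ for the number of parts of $\lambda$,
and set
$$
S(\lambda)=\{\lambda_i-i:i\ge1\},\qquad
U_\lambda(z)=\sum_{s\in S(\lambda)}z^s,\qquad
K_\lambda(z)=\sum_{\square\in\lambda}z^{c(\square)}.
$$
Here $\lambda_i=0$ for $i>\ell(\lambda)$, and $U_\lambda$ is a Laurent series in
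$z^{-1}$. Row $i$ contributes $(z^{\lambda_i-i}-z^{-i})/(1-z^{-1})$ to
$K_\lambda$, and $U_\emptyset=1/(z-1)$. Hence
\begin{equation}\label{eq:UK}
(z-1)U_\lambda(z)=1+(z-2+z^{-1})K_\lambda(z).
\end{equation}

The following lemma is the one-point formula of Bloch and Okounkov \cite{BO}. It
is also a form of Dyson's theorem on rank-sets \cite{Dy}. We include the short
proof.

\begin{lemma}\label{lem:onepoint}
We have
$$
\sum_\lambda q^{|\lambda|}(z-1)U_\lambda(z)=C(z,q).
$$
\end{lemma}

\begin{proof}
Let $m\ge1$. Then $m-1\in S(\lambda)$ exactly when $m-1$ lies in the top row of
the Frobenius symbol of $\lambda$. By Jacobi's triple product identity these
partitions have generating function
$$
[x^0]\,\frac{xq^m}{1+xq^m}(-xq;q)_\infty(-x^{-1};q)_\infty
=\frac1{(q;q)_\infty}\sum_{r\ge1}(-1)^{r-1}q^{r(r-1)/2+mr}.
$$
So the coefficient of $z^m$ on the left side of the lemma is
$$
\frac1{(q;q)_\infty}\sum_{r\ge1}(-1)^{r-1}q^{r(r-1)/2+mr}(1-q^r),
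$$
which is the known formula \cite{Ga88} for $\sum_nM(m,n)q^n$. By \eqref{eq:UK}
and conjugation, both sides are invariant under $z\mapsto z^{-1}$. Both equal
$1/(q;q)_\infty$ at $z=1$, so the coefficients of $z^0$ agree as well.
\end{proof}

We recall the core and quotient of a partition; see for instance \cite{GKS}. Fix
$t\ge2$. For $0\le j<t$ there are a unique integer $n_j$ and a unique partition
$\lambda^{(j)}$ such that
\begin{equation}\label{eq:abacus}
\{s\in\mathbb Z: ts+j\in S(\lambda)\}=n_j+S(\lambda^{(j)}).
\end{equation}
The $t$-core of $\lambda$ is the partition $\kappa$ that has the same $n_j$ and
has every $\kappa^{(j)}$ empty. The $t$-cores are the partitions with no hook
length divisible by $t$. The map
$\lambda\mapsto(\kappa;\lambda^{(0)},\dots,\lambda^{(t-1)})$ is a bijection onto
the set of all $t$-cores paired with $t$ arbitrary partitions, and
$|\lambda|=|\kappa|+t\sum_j|\lambda^{(j)}|$. In particular
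\begin{equation}\label{eq:coregf}
\sum_{\kappa}q^{|\kappa|}=\frac{(q^t;q^t)_\infty^t}{(q;q)_\infty}.
\end{equation}
Here and below $\kappa$ runs over the $t$-cores.

\begin{definition}
Let $W_t(m,n)$ be the number of pairs $(\lambda,\square)$, where $\lambda$ is a
partition of $n$ and $\square$ is a cell of its $t$-core, such that
$$
c(\square)+t\bigl(\ell(\lambda^{(0)})-\ell(\lambda^{(1)})\bigr)=m.
$$
\end{definition}

By the bijection,
\begin{equation}\label{eq:Wgf}
\sum_{m,n}W_t(m,n)z^mq^n=\Pi_t(z,q)\sum_\kappa q^{|\kappa|}K_\kappa(z),
\end{equation}
where
$$
\Pi_t(z,q)=
\frac1{(q^t;q^t)_\infty^{t-2}(z^tq^t;q^t)_\infty(z^{-t}q^t;q^t)_\infty}
=\frac{C(z^t,q^t)}{(q^t;q^t)_\infty^{t-1}}.
$$

\begin{theorem}\label{thm:identity}
For $t\ge2$,
$$
C(z,q)-C_t(z^t,q)=(z-2+z^{-1})\sum_{m,n}W_t(m,n)z^mq^n.
$$
\end{theorem}

\begin{proof}
By \eqref{eq:abacus},
$$
U_\lambda(z)=\sum_{j=0}^{t-1}z^{tn_j+j}U_{\lambda^{(j)}}(z^t),
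\qquad
U_\kappa(z)=\frac1{z^t-1}\sum_{j=0}^{t-1}z^{tn_j+j}.
$$
Fix $\kappa$ and sum $q^{|\lambda|}U_\lambda(z)$ over the partitions $\lambda$
with core $\kappa$. In the $j$-th term, Lemma \ref{lem:onepoint} shows that the
sum over $\lambda^{(j)}$ gives $C(z^t,q^t)/(z^t-1)$. Each of the other $t-1$
components gives $1/(q^t;q^t)_\infty$. The total is therefore
$\Pi_t(z,q)q^{|\kappa|}U_\kappa(z)$. We multiply by $z-1$, sum over $\kappa$, and
use Lemma \ref{lem:onepoint} and \eqref{eq:UK} to find
\begin{equation}\label{eq:BG}
C(z,q)=\Pi_t(z,q)\sum_\kappa q^{|\kappa|}
\left(1+(z-2+z^{-1})K_\kappa(z)\right).
\end{equation}
Finally, $\Pi_t(z,q)\sum_\kappa q^{|\kappa|}=C_t(z^t,q)$ by \eqref{eq:coregf}.
\end{proof}

Written in the coordinates $n_j$, equation \eqref{eq:BG} is equivalent to a theta
function identity of Berkovich and Garvan \cite{BG}. What matters here is its form
in terms of contents. The numbers $W_t(m,n)$ play the same role for the crank and
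the residual crank as the spt-crank of Andrews, Garvan and Liang \cite{AGL} does
for the crank and the rank.

\section{Inequalities for residual crank moments}\label{sec:ineq}

Comparing coefficients in Theorem \ref{thm:identity} gives the following result.

\begin{cor}\label{cor:convex}
For $t\ge2$ and any function $F:\mathbb Z\to\mathbb R$,
\begin{multline*}
\sum_mF(m)M(m,n)-\sum_mF(tm)M^{[t]}(m,n)\\
=\sum_m\bigl(F(m+1)-2F(m)+F(m-1)\bigr)W_t(m,n).
\end{multline*}
In particular the left side is nonnegative when $F$ is convex. For $F(m)=m_+$ we
obtain
\begin{equation}\label{eq:comb}
D_1(n)-D_t(n)=W_t(0,n).
\end{equation}
\end{cor}

\begin{example}[$t=3$, $n=10$]
The $3$-cores of size $1$, $4$, $7$ or $10$ are
$$
(1),\quad(3,1),\quad(2,1,1),\quad(5,3,1,1),\quad(4,2,2,1,1).
$$
The coefficient of $z^0$ in $\Pi_3$ is $1+q^3+3q^6+6q^9+\cdots$. So these cores
contribute $6$, $3$, $3$, $2$, $2$ respectively, and $W_3(0,10)=16$. This agrees
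with $D_1(10)=76$ and $D_3(10)=60$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
The function $F(m)=m_+^k$ is convex, and its second difference at $0$ is $1$.
Hence
$$
M_k^{+}(n)-t^kM_k^{[t]}(n)\ge W_t(0,n).
$$
The coefficient of $z^0q^{tj}$ in $\Pi_t$ is positive for all $j\ge0$, except when
$(t,j)=(2,1)$. Every nonempty core has a cell of content $0$. So by
\eqref{eq:Wgf}, $W_t(0,n)>0$ whenever there is a nonempty $t$-core of size $n-tj$
for such a $j$.

Suppose $t\ge3$. If $t\nmid n$, take a single row whose length is the least
positive residue of $n$ modulo $t$. If $t\mid n$ and $t\ge4$, take $(t-2,2)$. If
$t=3$, $3\mid n$ and $n\ge6$, take $(4,2)$.

Suppose $t=2$. The cores $(1)$, $(2,1)$ and $(3,2,1)$ cover every $n\ne2,4,8$. For
$n=8$, combine the cell of content $2$ in $(3,2,1)$ with the term $z^{-2}q^2$ of
$\Pi_2$.

In the three remaining cases every partition of $n$ has empty $t$-core. Then
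$W_t(m,n)=0$ for all $m$, and Corollary \ref{cor:convex} gives equality.
\end{proof}

\section{A cubic average of the coefficients of $h(q)$}\label{sec:L}

By \cite[Lemma 2.2]{ACKO},
$$
h(q)=\sum_{j\ge1}q^{j^2}\Bigl(1+2\sum_{i=1}^{j-1}q^{ij}+q^{j^2}\Bigr).
$$
Thus $h_l\ge0$ for all $l$, and
\begin{equation}\label{eq:hlist}
h(q)=q+q^2+q^4+2q^6+q^8+q^9+2q^{12}+2q^{15}+q^{16}+q^{18}+\cdots.
\end{equation}
We also have
\begin{equation}\label{eq:partial}
h_1+h_2+\cdots+h_j\le j\qquad(j\ge1).
\end{equation}
Indeed, by \eqref{eq:h} the left side is the alternating sum over $r\ge1$ of the
numbers $\#\{k\ge0:r(r+1)/2+kr\le j\}$. These are nonincreasing in $r$, and the
first is $j$.

For real $X$ define
$$
L(X)=\sum_{1\le l\le X}h_l\,(X-l)^2(4l-X).
$$
The terms of this sum have both signs. This section is devoted to the following
bound.

\begin{theorem}\label{thm:L}
For all real $X$,
$$
L(X)\ge\tfrac23(X-1)_+^2.
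$$
\end{theorem}

We need two cases of Boole's summation formula. We write $\operatorname{Var}$ for
total variation on $[0,\infty)$, with jumps included.

\begin{lemma}\label{lem:boole}
Let $F$ be a continuous, compactly supported, piecewise polynomial function on
$[0,\infty)$ with $F(0)=0$. Put $\mathcal A(F)=\sum_{r\ge1}(-1)^{r-1}F(r)$. Then
\begin{equation}\label{eq:boole1}
\mathcal A(F)\ge\tfrac14F'(0)-\tfrac14\operatorname{Var}(F').
\end{equation}
If $F$ is twice continuously differentiable, then also
\begin{equation}\label{eq:boole3}
\mathcal A(F)\ge\tfrac14F'(0)-\tfrac1{48}F'''(0)
-\tfrac1{48}\operatorname{Var}(F''').
\end{equation}
\end{lemma}

\begin{proof}
Take the Euler polynomials
$$
E_0=1,\quad E_1=x-\tfrac12,\quad E_2=x^2-x,\quad E_3=x^3-\tfrac32x^2+\tfrac14
$$
on $[0,1)$, and extend them by $E_s(x+1)=-E_s(x)$. For $s\ge1$ the extension is
continuous and $E_s'=sE_{s-1}$ away from the integers. Integration by parts gives
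\begin{align*}
\mathcal A(F)=\frac12\int_0^\infty E_0F'\,dx
&=\frac{F'(0)}4-\frac12\int_0^\infty E_1\,dF'\\
&=\frac{F'(0)}4-\frac{F'''(0)}{48}-\frac1{12}\int_0^\infty E_3\,dF''',
\end{align*}
where the last line uses the additional hypothesis. Now use $|E_1|\le\frac12$ and
$|E_3|\le\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Both sides vanish for $X\le1$.

\smallskip\noindent
\emph{The range $1\le X\le18$.} Put $G(X)=3L(X)-2(X-1)^2$. This function is
continuously differentiable. Between consecutive exponents $u<v$ of
\eqref{eq:hlist} it is a cubic with negative leading coefficient. From
\eqref{eq:hlist} we find
$$
\begin{array}{c|rrrrrrrrrr}
X&1&2&4&6&8&9&12&15&16&18\\ \hline
G(X)&0&4&30&16&82&169&622&877&894&1486\\
G'(X)&0&5&-3&-47&53&103&10&-83&84&
\end{array}
$$
For $u\le X\le v$ and $s=(X-u)/(v-u)$ we have
$$
G(X)\ge G(u)(1-s)^2+\bigl(2G(u)+(v-u)G'(u)\bigr)s(1-s)+G(v)s^2,
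$$
because the difference of the two sides is a positive multiple of
$(X-u)^2(v-X)$. All three coefficients on the right are nonnegative except on
$[6,8]$. There they are $16$, $-62$, $82$, and $62^2<4\cdot16\cdot82$. So $G\ge0$
on $[1,18]$.

\smallskip\noindent
\emph{The range $X\ge18$.} Put $N=\sqrt{2X}\ge6$. The exponents in the $r$-th term
of \eqref{eq:h} are $r^2/2+r(k+\frac12)$ with $k\ge0$, and
$$
(X-l)^2(4l-X)=3X(X-l)^2-4(X-l)^3.
$$
Hence $L(X)=\sum_{1\le r\le N}(-1)^{r-1}T_r$, where, with $u=(X-r^2/2)/r\ge0$,
$$
T_r=3Xr^2\sum_{k\ge0}(u-k-\tfrac12)_+^2-4r^3\sum_{k\ge0}(u-k-\tfrac12)_+^3.
$$
Let $B_s$ be the Bernoulli polynomials and let $\xi$ be the fractional part of
$u+\frac12$. Then
$$
s\sum_{k\ge0}(u-k-\tfrac12)_+^{s-1}=B_s(u+\tfrac12)-B_s(\xi)\qquad(s=3,4),
$$
and $B_3(u+\frac12)=u^3-\frac14u$, $B_4(u+\frac12)=u^4-\frac12u^2+\frac7{240}$.
It follows that
\begin{equation}\label{eq:Tr}
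\frac{T_r}{X^3}=\frac N2P\Bigl(\frac rN\Bigr)+\frac1{2N}Q\Bigl(\frac rN\Bigr)
-\frac{4r^2}{N^4}B_3(\xi)+\frac{8r^3}{N^6}\Bigl(B_4(\xi)-\frac7{240}\Bigr),
\end{equation}
where
$$
P(v)=v(1-v^2)^3,\qquad Q(v)=v(1-v^2)(1-2v^2)\qquad(0\le v\le1).
$$
We extend $P$ and $Q$ by zero for $v>1$.

The function $P$ is twice continuously differentiable. Its third derivative
$-18+180v^2-210v^4$ rises from $-18$ to $\frac{144}7$, falls to $-48$, and then
jumps to $0$. So $P'''(0)+\operatorname{Var}(P''')=\frac{960}7$. By
\eqref{eq:boole3}, the first term of \eqref{eq:Tr} contributes at least
$\frac18-\frac{10}{7N^2}$ to $L(X)/X^3$.

The derivative $Q'=1-9v^2+10v^4$ falls from $1$ to $-\frac{41}{40}$, rises to $2$,
and then jumps to $0$. So $\operatorname{Var}(Q')=\frac{141}{20}$. By
\eqref{eq:boole1}, the second term contributes at least $-\frac{121}{160N^2}$.

On $[0,1]$ we have $|B_3|\le\sqrt3/36$ and $|B_4-\frac7{240}|\le\frac1{16}$. We
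bound the last two terms of \eqref{eq:Tr} in absolute value and sum over $r\le N$.
Altogether,
$$
\frac{L(X)}{X^3}\ge\frac18-\frac{10}{7N^2}-\frac{121}{160N^2}
-\frac{\sqrt3\,(N+1)(2N+1)}{54N^3}-\frac{(N+1)^2}{8N^4}.
$$
The right side increases with $N$, and it exceeds $0.045>\frac1{27}$ at $N=6$.
Thus $L(X)\ge X^3/27\ge\frac23X^2$.
\end{proof}

\section{A smooth approximation to $p(n)$}\label{sec:model}

Put $\alpha=\pi^2/6$ and define
\begin{equation}\label{eq:f}
f(y)=\sum_{j\ge0}\gamma_jy^j,\qquad
\gamma_0=\frac{\pi^2}{9\sqrt3},\qquad
\gamma_{j+1}=\frac{\alpha\,\gamma_j}{(j+1)(j+\frac52)}.
\end{equation}
Numerically $\gamma_0=0.6331\ldots$, $\gamma_1=0.4165\ldots$ and
$\gamma_2=0.0978\ldots$. Rademacher's formula \cite{Ra} states that for $n\ge1$
$$
p(n)=\frac{2\pi}{(24n-1)^{3/4}}\sum_{k\ge1}\frac{A_k(n)}k\,
I_{3/2}\Bigl(\frac{\pi\sqrt{24n-1}}{6k}\Bigr),
$$
where $A_1(n)=1$ and $A_k(n)$ is a sum of $\varphi(k)$ roots of unity. Inserting
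the power series of the Bessel function, we can write this as
\begin{equation}\label{eq:rad}
p(n)=\sum_{k\ge1}\frac{A_k(n)}{k^{5/2}}\,f\Bigl(\frac{n-1/24}{k^2}\Bigr).
\end{equation}

Theorem \ref{thm:L} concerns cubes, so we absorb the terms of $f$ of degree less
than $3$ into one shifted cube.

\begin{definition}
Let $y_0=7/\alpha=4.255\ldots$ and $\beta=\alpha\gamma_2/21$. For real $y$ put
$$
g(y)=\beta(y+y_0)_+^3+(\gamma_3-\beta)y_+^3+\sum_{j\ge4}\gamma_jy_+^j.
$$
Also put
$$
\varepsilon(x)=\begin{cases}0.5+0.28f(x_+/4)&x\ge-4,\\ 0&x<-4.\end{cases}
$$
\end{definition}

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item For $y\ge0$ we have $g(y)=f(y)-\gamma_0/15$.
\item There is a positive measure $\mu$ on $[-y_0,\infty)$ such that
$g(y)=\int(y-s)_+^3\,d\mu(s)$ for all $y$.
\item For every integer $n$ we have $|p(n)-g(n-\frac1{24})|\le\varepsilon(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
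From \eqref{eq:f}, $3\beta y_0=\gamma_2$, $3\beta y_0^2=\gamma_1$ and
$\beta y_0^3=\frac{14}{15}\gamma_0$. This proves (1).

We have $\gamma_3=\frac2{27}\alpha\gamma_2>\beta$. For $j\ge4$ the function
$y_+^j$ is a positive multiple of $\int_0^\infty(y-s)_+^3s^{j-4}\,ds$. This proves
(2).

For $n\le-5$ both $p(n)$ and $g(n-\frac1{24})$ vanish. For $-4\le n\le0$ we have
$\varepsilon(n)>0.67$, while $0\le g(n-\frac1{24})<0.6$ and
$g(-\frac1{24})>0.57$. So (3) holds for $n\le0$.

Let $n\ge1$. Since the $\gamma_j$ are positive, for $k\ge2$ we have
$$
0<f\Bigl(\frac{n-1/24}{k^2}\Bigr)
\le\gamma_0+\frac4{k^2}\bigl(f(n/4)-\gamma_0\bigr).
$$
Moreover
$$
\sum_{k\ge2}\frac{\varphi(k)}{k^{5/2}}=\frac{\zeta(3/2)}{\zeta(5/2)}-1<0.95,
\qquad
\sum_{k\ge2}\frac{\varphi(k)}{k^{9/2}}=\frac{\zeta(7/2)}{\zeta(9/2)}-1<0.07.
$$
By (1) and \eqref{eq:rad},
$$
|p(n)-g(n-\tfrac1{24})|
\le\bigl(\tfrac1{15}+0.95\bigr)\gamma_0+0.28\bigl(f(n/4)-\gamma_0\bigr)
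<\varepsilon(n).\qedhere
$$
\end{proof}

The next lemma compares the accumulated error with $f'$.

\begin{lemma}\label{lem:compare}
For $w\ge25$,
$$
\frac19f'\Bigl(w-\frac{25}{24}\Bigr)
>\varepsilon(w)+\frac25\int_{-4}^w\varepsilon(s)\,ds.
$$
\end{lemma}

\begin{proof}
Put $x=w-\frac{25}{24}$ and $\theta=\frac4{15}$. Then $x>23.9$ and
$w/4\le\theta x$. So the right side is at most
$$
\sum_{j\ge0}R_jx^j:=1.3+0.448\gamma_0+0.8\,\theta x+0.28f(\theta x)
+0.448\int_0^{\theta x}f(s)\,ds.
$$
The left side is $\sum_j\Lambda_jx^j$, where $\Lambda_j=(j+1)\gamma_{j+1}/9$. From
\eqref{eq:f},
\begin{gather*}
R_0<1.8,\qquad R_1<0.33,\qquad R_2<0.009,\\
\Lambda_4>2.5\cdot10^{-5},\qquad\Lambda_5>1.09\cdot10^{-6},\qquad
\Lambda_6>3.5\cdot10^{-8}.
\end{gather*}
For $j\ge3$,
$$
\frac{R_j}{\Lambda_j}=\frac{9\theta^j(j+\frac52)}{\alpha}
\left(0.28+\frac{0.448(j+\frac32)}{\alpha}\right).
$$
This ratio decreases with $j$. It is less than $0.87$ for $j=3$ and less than
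$\frac13$ for $j=4$. It therefore suffices to show that
$$
\tfrac23\left(2.5\cdot10^{-5}x^4+1.09\cdot10^{-6}x^5+3.5\cdot10^{-8}x^6\right)
>1.8+0.33x+0.009x^2.
$$
At $x=23.9$ the left side exceeds $15.4$ and the right side is less than $14.9$.
After division by $x^3$ the left side increases and the right side decreases, so
the inequality holds for all $x\ge23.9$.
\end{proof}

\section{Monotonicity of the first moments}\label{sec:mono}

We first compare consecutive values of $t$.

\begin{theorem}\label{thm:step}
Let $a\ge2$, $n\ge a$ and $n\ne a+1$. Then $D_a(n)>D_{a+1}(n)$.
\end{theorem}

\begin{proof}
Put $w=n-a$, so that $w\ge0$ and $w\ne1$.

\smallskip\noindent
\emph{The case $w\ge25$.} Put $y=n-\frac1{24}$, and for real $t>0$ define
$$
\psi(t)=t\sum_{l\ge1}h_l\,g(y-tl).
$$
The sum is locally finite. By Lemma \ref{lem:model}(2) and Theorem \ref{thm:L},
\begin{align*}
-\psi'(t)&=\sum_{l\ge1}h_l\bigl(tl\,g'(y-tl)-g(y-tl)\bigr)
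=\int t^3L\Bigl(\frac{y-s}t\Bigr)\,d\mu(s)\\
&\ge\frac{2t}3\int(y-t-s)_+^2\,d\mu(s)=\frac{2t}9\,g'(y-t).
\end{align*}
For $a\le t\le a+1$ we have $g'(y-t)\ge f'(w-\frac{25}{24})$, by Lemma
\ref{lem:model}(1). Integrating over this interval gives
\begin{equation}\label{eq:gain}
\psi(a)-\psi(a+1)\ge\frac{2a+1}9\,f'\Bigl(w-\frac{25}{24}\Bigr).
\end{equation}

Now let $t=a$ or $a+1$. The function $\varepsilon$ is nonnegative and
nondecreasing. By Lemma \ref{lem:model}(3), partial summation and
\eqref{eq:partial},
$$
|D_t(n)-\psi(t)|\le t\sum_{l\ge1}h_l\,\varepsilon(n-tl)
\le t\sum_{l\ge1}\varepsilon(n-tl)
\le t\,\varepsilon(w)+\int_{-4}^w\varepsilon(s)\,ds.
$$
In the last step we separated the term $l=1$ and compared the others with an
integral. Since $2a+1\ge5$, it follows from \eqref{eq:gain} that
$$
\frac{D_a(n)-D_{a+1}(n)}{2a+1}\ge
\frac19f'\Bigl(w-\frac{25}{24}\Bigr)-\varepsilon(w)
-\frac25\int_{-4}^w\varepsilon(s)\,ds.
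$$
The right side is positive by Lemma \ref{lem:compare}.

\smallskip\noindent
\emph{The case $w\le24$, $a\ge4$.} By \eqref{eq:D},
$$
D_a(n)-D_{a+1}(n)=\sum_{l\ge1}h_l\bigl(a\,p(x_l)-(a+1)p(x_l-l)\bigr),
\qquad x_l=n-al\le24.
$$
The table in Section \ref{sec:table} shows that $4p(x)>5p(x-1)$ for $2\le x\le24$.
So the bracket is positive when $x_l\ge2$. When $x_l<l$ it equals $a\,p(x_l)\ge0$.
The only other possibility is $x_l=l=1$, which is excluded because $w\ne1$. The
term $l=1$ is positive, since either $w\ge2$ or $w=0$.

\smallskip\noindent
\emph{The case $w\le24$, $a=2,3$.} Here $n\le27$, and the result can be read from
the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $a=1$ this is the case $k=1$ of Theorem \ref{thm:moments}. Let $a\ge2$.

If $a\le n<b$, then $D_b(n)=0<D_a(n)$. If $n>b$, then Theorem \ref{thm:step}
applies to each of $a,a+1,\dots,b-1$.

It remains to take $n=b$, for which $D_b(b)=b$. If $b=a+1$, then
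$D_a(b)=a\,p(1)=b-1$. If $b\ge a+2$, then
$$
D_a(b)\ge a\,p(b-a)\ge a(b-a)\ge b.
$$
The last inequality is strict unless $(a,b)=(2,4)$, and $D_2(4)=6>4$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem \ref{thm:main} can be stated without cranks. Let $d(\lambda)$ be the side
of the Durfee square of $\lambda$. By \eqref{eq:coregf} and the interpretation of
$M_1^{+}(n)$ recalled in Section \ref{sec:intro},
$$
D_t(n)=\sum_{\lambda\vdash n}
\left(d(\lambda^{(0)})+\cdots+d(\lambda^{(t-1)})\right).
$$
So the theorem compares the Durfee squares of the $t$-quotients of the partitions
of $n$ as $t$ varies.

We may replace $q$ by $q^a$ in Theorem \ref{thm:identity} and multiply by
$(q^a;q^a)_\infty/(q;q)_\infty$, which has nonnegative coefficients. This gives
\begin{equation}\label{eq:divisible}
a^kM_k^{[a]}(n)\ge b^kM_k^{[b]}(n)\qquad\mbox{whenever $a\mid b$}.
\end{equation}
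A further multiplication by $(-q;q)_\infty$ gives the same inequality for the
residual cranks of overpartitions.

If $a<b$ and $a\nmid b$, then \eqref{eq:divisible} fails at $n=b$ for large $k$,
because the right side is $b^k$ and the left side is $O((b-1)^k)$. Thus the
general case of Theorem \ref{thm:main} cannot come from an inequality for all
convex functions, such as Corollary \ref{cor:convex}. We do not know a
combinatorial proof of Theorem \ref{thm:step}.

\section{Table}\label{sec:table}

The following values are used in the proof of Theorem \ref{thm:step}. Each
$D_t(n)$ is a sum of at most seven terms, by \eqref{eq:D} and \eqref{eq:hlist}.
$$
\begin{array}{r|rrrr||r|rrrr}
n&p(n)&D_2(n)&D_3(n)&D_4(n)&n&p(n)&D_2(n)&D_3(n)&D_4(n)\\ \hline
0&1&0&0&0&14&135&268&240&212\\
1&1&0&0&0&15&176&356&330&284\\
2&2&2&0&0&16&231&490&444&400\\
3&3&2&3&0&17&297&644&594&528\\
4&5&6&3&4&18&385&866&798&716\\
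5&7&8&6&4&19&490&1126&1047&940\\
6&11&14&12&8&20&627&1488&1374&1252\\
7&15&20&18&12&21&792&1916&1791&1620\\
8&22&34&27&24&22&1002&2494&2319&2124\\
9&30&46&42&32&23&1255&3184&2982&2724\\
10&42&70&60&52&24&1575&4098&3831&3528\\
11&56&96&87&72&25&1958&5186&4872&4484\\
12&77&142&126&108&26&2436&6600&6189&5732\\
13&101&190&174&148&27&3010&8294&7821&7228
\end{array}
$$

\end{document}
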